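\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{Presentations of surface braid groups\\ by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gonz\'alez-Meneses's presentations of the braid groups of closed surfaces. One argument covers the orientable and the non-orientable case, and in fact every polygon glued with a single vertex. It uses neither pure braids nor induction on the number of strings.
\end{abstract}

\section{Introduction}

For a connected surface $M$ and an integer $n\geq 1$, write $C_n(M)$ for the space of $n$-element subsets of $M$. Its fundamental group $B_n(M)$ is the \emph{braid group of $M$ on $n$ strings}. A braid is thus a motion of $n$ distinct points, and we compose motions from left to right. For an open disc $D$, Artin's theorem \cite{A,FN} says that $B_n(D)$ is generated by the half twists $\si_1,\dots,\si_{n-1}$, with defining relations
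\begin{equation}\label{artin}
\si_i\si_j=\si_j\si_i\quad(|i-j|\geq 2),\qquad
\si_i\si_{i+1}\si_i=\si_{i+1}\si_i\si_{i+1}\quad(1\leq i\leq n-2).
\end{equation}

For closed surfaces, presentations go back to Zariski \cite{Z} and Scott \cite{S}. Gonz\'alez-Meneses \cite{GM} found presentations with only six families of relations. His proof builds a presentation of the pure braid group by induction along the Fadell--Neuwirth fibrations, and then derives each of its eight families of relations from the six. Bellingeri \cite{B} obtained related presentations, with fewer relations, by working with a subgroup of index $n$ instead. His argument is also an induction along these fibrations. It needs a table of conjugation formulas, and a further argument when the surface is closed.

Our purpose is to prove the presentations of \cite{GM} with almost no computation. We view $M$ as a glued polygon and sort configurations by the points they have on its boundary. One point on an edge gives a generator. One point at the vertex, or two points on edges, give a relation. A telescoping product then turns these relations into those of \cite{GM}. Besides Artin's theorem, we use only van Kampen's theorem, transversality, and the fact that $m$ generators of a free group of rank $m$ form a basis. The pure braid presentations and the word problem, also treated in \cite{GM}, are not considered here.

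Several ingredients have earlier sources. Reading a presentation from the strata of codimension one and two is the method of Fox and Neuwirth \cite{FN} for the plane. A rectangle with all the gluings on one side is used by Bianchi, Miller and Wilson \cite{BMW} to study the homology of configuration spaces. Darn\'e, Palmer and Souli\'e \cite[\S6.3.2]{DPS} fill in a puncture by van Kampen's theorem, and An and Park \cite{AP} compute braid groups of complexes from geometric decompositions. Our words $z_r$ are a variant of the dual generators of \cite[Lemma 4.1]{GM}, and our relations (Z3) are of the type found in \cite{B}. What we add is one description of all these relations, valid for every gluing, and their translation in Lemma~\ref{translate}. No result of these papers other than Artin's theorem is assumed.

Section~\ref{statements} defines the generators and states the two presentations, together with a theorem that contains both. Section~\ref{method} describes the method. The general theorem is proved in Section~\ref{polygon} and specialized in Section~\ref{cases}.

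\section{Statements}\label{statements}

Let $w=\ell_1\cdots\ell_{2m}$, with $m\geq1$, be a word in $a_1^{\pm1},\dots,a_m^{\pm1}$ in which each $a_r$ occurs exactly twice, at positions $p_r<q_r$, with $\ell_{p_r}=a_r$ and $\ell_{q_r}=a_r^{\pm1}$. Its prefixes are $w_k=\ell_1\cdots\ell_k$, with $w_0=1$.

We draw the polygon with boundary word $w$ as the rectangle $R=[0,n+1]\times[0,2m]$, with the top, right and bottom sides collapsed to a single point. On the left side, the segment $\{0\}\times[k-1,k]$ is directed upwards and labelled $\ell_k$. The point $(0,k)$ is called the \emph{corner} $k$. Gluing the segments isometrically according to their labels gives a closed surface $M_w$. We always assume that \emph{all the corners become one point} $v$. Then $M_w$ is the disjoint union of $v$, of oriented open edges $e_1,\dots,e_m$, and of the interior $D$ of $R$.

The base points are $P_i=(i,m)$, for $1\leq i\leq n$. Let $\ga_k$ be the straight segment from $P_1$ to the corner $k$. The generators are the following braids.
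\begin{itemize}
\item $\si_i$ exchanges $P_i$ and $P_{i+1}$ by a half twist, the left point passing above the right one.
\item $a_r$ moves $P_1$ along $\ga_0$, once along $e_r$, and back along $\ga_0$. The other points stay fixed.
\end{itemize}
We write
\[
T=\si_1\cdots\si_{n-2}\,\si_{n-1}^2\,\si_{n-2}\cdots\si_1 .
\]
This is the braid in which $P_1$ passes above $P_2,\dots,P_n$ and comes back below them. If $n=1$, then $T=1$ and all other relations involving some $\si_i$ are omitted.

\begin{theorem}[{\cite[Theorem 2.1]{GM}}]\label{ori}
The braid group on $n$ strings of the closed orientable surface of genus $g\geq1$ has the following presentation.
\begin{itemize}
\item Generators: $\si_1,\dots,\si_{n-1},a_1,\dots,a_{2g}$.
\item Relations: the two families \eqref{artin}, and
\begin{itemize}
\item[\rm(R3)] $a_1\cdots a_{2g}a_1^{-1}\cdots a_{2g}^{-1}=T$,
\item[\rm(R4)] $a_rA_{2,s}=A_{2,s}a_r$ \hfill $(1\leq r,s\leq 2g;\ r\neq s)$,
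\item[\rm(R5)] $(a_1\cdots a_s)A_{2,s}=\si_1^2A_{2,s}(a_1\cdots a_s)$ \hfill $(1\leq s\leq 2g)$,
\item[\rm(R6)] $a_r\si_i=\si_ia_r$ \hfill $(1\leq r\leq 2g;\ i\geq2)$,
\end{itemize}
\end{itemize}
where $A_{2,s}=\si_1^{-1}(a_1\cdots a_{s-1}a_{s+1}^{-1}\cdots a_{2g}^{-1})\si_1^{-1}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{GM}}]\label{nonori}
The braid group on $n$ strings of the closed non-orientable surface of genus $g\geq2$ has the following presentation.
\begin{itemize}
\item Generators: $\si_1,\dots,\si_{n-1},a_1,\dots,a_g$.
\item Relations: the two families \eqref{artin}, and
\begin{itemize}
\item[\rm(r3)] $a_1^2\cdots a_g^2=T$,
\item[\rm(r4)] $a_rA_{2,s}=A_{2,s}a_r$ \hfill $(1\leq r,s\leq g;\ r\neq s)$,
\item[\rm(r5)] $(a_1^2\cdots a_{s-1}^2a_s)A_{2,s}=\si_1^2A_{2,s}(a_1^2\cdots a_{s-1}^2a_s)$ \hfill $(1\leq s\leq g)$,
\item[\rm(r6)] $a_r\si_i=\si_ia_r$ \hfill $(1\leq r\leq g;\ i\geq2)$,
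\end{itemize}
\end{itemize}
where $A_{2,s}=\si_1^{-1}(a_1^2\cdots a_{s-1}^2a_s^{-1}a_{s-1}^{-2}\cdots a_1^{-2})\si_1$.
\end{theorem}

The surfaces here are $M_w$, where $w$ is the left hand side of (R3) or (r3). Sliding $P_1$ along $\ga_0$ to $v$ turns $R$ into the $P_1$-polygon of \cite{GM} (with its two auxiliary sides glued together, in the non-orientable case), and turns our generators into those of \cite{GM}.

We now return to an arbitrary $w$. A point $x\in e_r$ has two preimages $(0,x^-)$ and $(0,x^+)$ in $R$, with $x^-<x^+$. As $x$ approaches either extremity of $e_r$, the pair $(x^-,x^+)$ tends to a pair of corners $(i,j)$, which we call an \emph{end} of $e_r$. The two ends are
\[
\begin{array}{ll}
(p_r-1,\,q_r-1)\ \text{ and }\ (p_r,\,q_r) &\quad\text{if }\ell_{q_r}=a_r,\\[2pt]
(p_r-1,\,q_r)\ \text{ and }\ (p_r,\,q_r-1) &\quad\text{if }\ell_{q_r}=a_r^{-1}.
\end{array}
\]
In either case, cancelling $a_ra_r^{-1}$ shows that both ends give the same element
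\begin{equation}\label{zdef}
z_r=w_iw_j^{-1}
\end{equation}
of the free group $F$ on $a_1,\dots,a_m$.

\begin{theorem}\label{main}
The group $B_n(M_w)$ has the following presentation.
\begin{itemize}
\item Generators: $\si_1,\dots,\si_{n-1},a_1,\dots,a_m$.
\item Relations: the two families \eqref{artin}, and
\begin{itemize}
\item[\rm(W3)] $w=T$,
\item[\rm(W4)] $a_rA_s=A_sa_r$ \hfill $(1\leq r,s\leq m;\ r\neq s)$,
\item[\rm(W5)] $w_{p_s}A_s=\si_1^2A_sw_{p_s}$ \hfill $(1\leq s\leq m)$,
\item[\rm(W6)] $a_r\si_i=\si_ia_r$ \hfill $(1\leq r\leq m;\ i\geq2)$,
\end{itemize}
\end{itemize}
where $A_s=\si_1^{-1}z_s\si_1$.
\end{theorem}

\section{The method}\label{method}

We use two standard facts. A \emph{meridian} of a submanifold of codimension two is the boundary of a disc that meets it in exactly one point, transversally.

\begin{lemma}\label{top}
Let $X$ be a connected smooth manifold.
\begin{itemize}
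\item[\rm(a)] Let $H_1,\dots,H_m$ be disjoint, connected, two-sided hypersurfaces, closed in $X$, whose union has connected complement $Y$. Let $z_r$ be a based loop that crosses $H_r$ once and misses the other hypersurfaces. Then $\pi_1(X)$ is obtained from $\pi_1(Y)$ by adding the generators $z_r$ and the relations $h^-z_r=z_rh^+$. Here $h$ runs over generators of $\pi_1(H_r)$, and $h^-,h^+$ are its two push-offs, joined to the base point along the first and second halves of $z_r$.
\item[\rm(b)] Let $S$ be a connected submanifold of codimension at least two, closed in $X$. Then $\pi_1(X\setminus S)\to\pi_1(X)$ is onto. Its kernel is the normal closure of any one meridian if the codimension is two, and is trivial otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Up to homotopy, $X$ is $Y$ with the cylinders $H_r\times[0,1]$ attached, so (a) is van Kampen's theorem. For (b), make loops and discs transverse to $S$. Loops miss $S$, and so do discs if the codimension exceeds two. In codimension two a disc meets $S$ in finitely many points, so its boundary is a product of conjugates of meridians. Since $S$ is connected, all meridians are conjugate up to inversion.
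\end{proof}

The proof of Theorem~\ref{main} has three steps. In Step~1 we see that the $z_r$ form a basis of $F$, and that the braid $z_r$ crosses the edge $e_r$. In Step~2 we apply Lemma~\ref{top} to obtain a presentation on the $\si_i$ and the $z_r$. In Step~3 we rewrite it in the basis $a_1,\dots,a_m$.

\section{The braid groups of a glued polygon}\label{polygon}

Put $M=M_w$. As the gluings are isometries, $M\setminus\{v\}$ inherits a smooth structure from the plane. We extend it over $v$.

\step{1} Follow a small circle around $v$, starting near the corner $0$. Since there is only one vertex, the circle visits all the corners, in some order
\[
0=k_0,\ k_1,\ \dots,\ k_{2m}=2m,
\]
and then closes up by running along the top, right and bottom sides of $R$. It goes from $k_{d-1}$ to $k_d$ by crossing some edge $e_r$, near an end formed by these two corners. Put $c_d=z_r$ if $k_{d-1}<k_d$, and $c_d=z_r^{-1}$ otherwise. By \eqref{zdef} we have $c_d=w_{k_{d-1}}w_{k_d}^{-1}$, so in $F$
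\begin{equation}\label{tele}
c_1\cdots c_d=w_{k_d}^{-1}\qquad(1\leq d\leq 2m).
\end{equation}
Hence the subgroup generated by the $z_r$ contains every prefix of $w$, and so every $a_r$. Being $m$ generators of a free group of rank $m$, the $z_r$ form a basis of $F$ \cite[Chapter I, \S2]{LS}.

As a braid, $w_k$ moves $P_1$ along $\ga_0$, up the left side to the corner $k$, and back from $v$ along $\ga_0$. The strip $[0,1]\times[0,2m]$ is convex and contains no other base point, so this loop is homotopic to $\ga_k\ga_0^{-1}$. Thus $z_r$ moves $P_1$ along $\ga_i\ga_j^{-1}$, where $(i,j)$ is an end of $e_r$. Slide the middle point of this loop from $v$ to any $x\in e_r$. We find that \emph{in the braid $z_r$, the point $P_1$ goes straight to $(0,x^-)$, crosses $e_r$, and returns straight from $(0,x^+)$.}

\step{2} For $y\in e_s$ and a real number $h\neq y^\pm$, define the word
\[
L_y(h)=\begin{cases}
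\si_1^{-1}z_s\si_1 & \text{if } h<y^-,\\
\si_1z_s\si_1 & \text{if } y^-<h<y^+,\\
\si_1z_s\si_1^{-1} & \text{if } y^+<h.
\end{cases}
\]

\begin{proposition}\label{zpres}
The group $B_n(M)$ has the following presentation.
\begin{itemize}
\item Generators: $\si_1,\dots,\si_{n-1},z_1,\dots,z_m$.
\item Relations: the two families \eqref{artin}, and
\begin{itemize}
\item[\rm(Z1)] $z_r\si_i=\si_iz_r$ \hfill $(1\leq r\leq m;\ i\geq2)$,
\item[\rm(Z2)] $c_1\cdots c_{2m}\,T=1$,
\item[\rm(Z3)] $z_r\,L_y(x^+)=L_y(x^-)\,z_r$ \hfill $(1\leq r,s\leq m;\ x\in e_r,\ y\in e_s,\ x^+<y^+)$.
\end{itemize}
\end{itemize}
Moreover, {\rm(Z3)} holds in $B_n(M)$ for all distinct points $x\in e_r$ and $y\in e_s$.
\end{proposition}

\begin{proof}
Divide $C_n(M)$ into strata according to the number of points at $v$ and on each edge. Each stratum is a product of configuration spaces of $\{v\}$, of open arcs and of $D$, so it is a connected submanifold. Its codimension is the number of points on edges, plus two if $v$ is occupied. Its closure adds only configurations in strata of larger codimension.

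Let $U$ be the union of the strata of codimension at most one. It consists of $C_n(D)$ and the two-sided hypersurfaces $H_r=e_r\times C_{n-1}(D)$. Based at $\{x,P_2,\dots,P_n\}$, the group $\pi_1(H_r)$ is generated by the half twists of $P_i$ and $P_{i+1}$ for $i\geq2$. Both push-offs of such a half twist are $\si_i$. By Artin's theorem, Step~1 and Lemma~\ref{top}(a), the group $\pi_1(U)$ is presented by \eqref{artin} and (Z1).

Add the other strata to $U$ one at a time, in order of increasing codimension. By Lemma~\ref{top}(b), we obtain $B_n(M)$ from $\pi_1(U)$ by killing one meridian of each stratum of codimension two.

To read these meridians, consider the configurations in $D$ whose points have distinct abscissae. Listing the points from left to right identifies this set with a convex subset of $\mathbb R^{2n}$, and it contains the base configuration. So any path in $U$ that begins and ends in this set defines an element of $\pi_1(U)$. When the leftmost point crosses $e_r$, from the lower segment to the upper one, we read $z_r$. When the two leftmost points exchange their order, we read $\si_1$ if the one that was on the left passes above, and $\si_1^{-1}$ if it passes below.

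\smallskip
\emph{One point at the vertex.} Move one point around the circle of Step~1, keeping the others at $P_2,\dots,P_n$. Its crossings of the edges read $c_1\cdots c_{2m}$. Its passage along the top, right and bottom sides reads $T$. This gives (Z2).

\smallskip
\emph{Two points on edges.} Let $x\in e_r$ and $y\in e_s$ be distinct; we allow $r=s$. Define a horizontal arc through $x$ by
\[
x(t)=(|t|,x^-)\quad\text{for }t\leq0,\qquad x(t)=(t,x^+)\quad\text{for }t\geq0,
\]
and define $y(u)$ in the same way. The configurations
\[
\{x(t),\,y(u),\,P_3,\dots,P_n\},\qquad |t|\leq1,\quad |u|\leq2,
\]
form a disc whose boundary is a meridian of the stratum of $\{x,y,P_3,\dots,P_n\}$; see Figure~\ref{fig}. We read each side in the direction of the increasing parameter.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,>=stealth]
\draw[very thick] (0,0)--(0,4);
\draw[dashed] (0,4)--(6,4)--(6,0)--(0,0);
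\draw[<-] (0,.5) node[left]{$x^-$} -- (1,.5);
\draw[<-] (0,1.4) node[left]{$y^-$} -- (2,1.4);
\draw[->] (0,2.6) node[left]{$x^+$} -- (1,2.6);
\draw[->] (0,3.5) node[left]{$y^+$} -- (2,3.5);
\fill (3,2) circle (2pt) node[below]{$P_3$};
\fill (5,2) circle (2pt) node[below]{$P_n$};
\node at (4,2) {$\cdots$};
\draw[->] (10,0)--node[below]{$z_r$}(12,0);
\draw[->] (10,4)--node[above]{$z_r$}(12,4);
\draw[->] (10,0)--node[left]{$L_y(x^-)$}(10,4);
\draw[->] (12,0)--node[right]{$L_y(x^+)$}(12,4);
\fill (11,2) circle (2pt);
\end{tikzpicture}
\caption{The arcs $x(t)$ and $y(u)$ in $R$, and the disc they span in the $(t,u)$-plane.}
\label{fig}
\end{figure}

On the sides $u=\pm2$, the point $x(t)$ stays leftmost and crosses $e_r$, so we read $z_r$. On the sides $t=\pm1$, that point rests at $(1,h)$, where $h=x^\pm$. The point $y(u)$ passes it leftwards at height $y^-$, crosses $e_s$, and passes it rightwards at height $y^+$. The first exchange reads $\si_1$ if $h>y^-$, the second reads $\si_1$ if $y^+>h$, and otherwise they read $\si_1^{-1}$. So this side reads $L_y(h)$, and killing the meridian gives (Z3).

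Each of these strata needs only one pair of points, and we may name them so that $x^+<y^+$. There are no other strata of codimension two.
\end{proof}

\step{3} By Step~1 we may regard Proposition~\ref{zpres} as a presentation on the $\si_i$ and the $a_r$. Relations (Z1) are equivalent to (W6), since both say that all of $F$ commutes with $\si_2,\dots,\si_{n-1}$. By \eqref{tele}, Relation (Z2) is $w^{-1}T=1$, which is (W3). The next lemma shows that (W4) and (W5) hold in $B_n(M)$ and can replace (Z3). It therefore completes the proof of Theorem~\ref{main}.

\begin{lemma}\label{translate}
Relations {\rm(Z3)} for all $x\neq y$ imply {\rm(W4)} and {\rm(W5)}. Conversely, {\rm(W4)} and {\rm(W5)} imply {\rm(Z3)} whenever $x^+<y^+$.
\end{lemma}

\begin{proof}
Fix $y\in e_s$, so that $p_s-1<y^-<p_s$ and $q_s-1<y^+<q_s$. For a corner $k$ we have
\begin{equation}\label{values}
L_y(k)=A_s\quad(k<p_s),\qquad L_y(k)=\si_1^2A_s\quad(p_s\leq k<q_s).
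\end{equation}
Put $E_k=w_k^{-1}L_y(k)\,w_k$. In particular $E_0=A_s$.

Relation (Z3) does not change when $x$ slides along $e_r$ without meeting $y$, because the order of the four heights $x^\pm,y^\pm$ does not change. Every $x$ can be slid in this way towards an end $(i,j)$ of $e_r$. There, by \eqref{zdef}, the relation becomes $w_iw_j^{-1}L_y(j)=L_y(i)\,w_iw_j^{-1}$, that is,
\[
E_i=E_j .
\]

Suppose that (Z3) holds for all $x\neq y$. Then $E_i=E_j$ for every end $(i,j)$ of every edge. Following the corners $k_0,\dots,k_{2m}$, we get $E_k=E_0$ for all $k$, which means
\begin{equation}\label{const}
w_kA_sw_k^{-1}=L_y(k).
\end{equation}
For $k=p_s$ this is (W5). If $r\neq s$, then $L_y(p_r-1)=L_y(p_r)$ and $w_{p_r}=w_{p_r-1}a_r$. Comparing \eqref{const} for these two corners gives (W4).

Conversely, assume (W4) and (W5). For $k<q_s$, all the letters of $w_k$ commute with $A_s$, except the one in position $p_s$ when it is present. So (W5) and \eqref{values} give \eqref{const}, that is $E_k=A_s$, for all $k<q_s$. If $x^+<y^+$, then $x$ slides to an end with $i\leq j<y^+<q_s$. Hence $E_i=A_s=E_j$, which is (Z3).
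\end{proof}

\section{The orientable and the non-orientable case}\label{cases}

\begin{proof}[Proof of Theorem~\ref{ori}]
Take $w=a_1\cdots a_{2g}a_1^{-1}\cdots a_{2g}^{-1}$. This is the classical $4g$-gon with opposite sides glued, which has one vertex and gives the orientable surface of genus $g$. Relations (W3) and (W6) are (R3) and (R6). We have $w_{p_s}=a_1\cdots a_s$ and $z_s=w_{s-1}w_{2g+s}^{-1}$, so
\[
z_sw=a_1\cdots a_{s-1}a_{s+1}^{-1}\cdots a_{2g}^{-1}.
\]
For $n\geq2$ write $T=\si_1T'\si_1$, where $T'$ is a word in $\si_2,\dots,\si_{n-1}$. By (R3),
\[
A_{2,s}=\si_1^{-1}z_sT\si_1^{-1}=A_sT'.
\]
By (R6), $T'$ commutes with every $a_r$. So multiplying (W4) and (W5) on the right by $T'$ turns them into (R4) and (R5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonori}]
Take $w=a_1^2\cdots a_g^2$, which has one vertex and gives the non-orientable surface of genus $g$. We have $w_{p_s}=a_1^2\cdots a_{s-1}^2a_s$ and
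\[
z_s=w_{2s-2}w_{2s-1}^{-1}=a_1^2\cdots a_{s-1}^2a_s^{-1}a_{s-1}^{-2}\cdots a_1^{-2}.
\]
Thus $A_s=A_{2,s}$, and (W3)--(W6) are exactly (r3)--(r6).
\end{proof}

The last proof also applies to $g=1$, the projective plane.

\end{document}
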